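# Durable Decision Rules in Economies with Money

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision rule is durable, in the sense of Holmström and Myerson (1983), if every proposal to replace it by unanimous vote can be rejected in equilibrium. We characterize durable rules when money is freely disposable and types are distinguishable, as they are under private values. With transferable utility and independent types, an ex post incentive compatible rule is durable if and only if, for each individual, it is undominated under some belief that departs from the prior only about that individual. This condition is tested by linear programming. For arbitrary incentive compatible rules and correlated types, we give a topological necessary and sufficient condition and show that it is decidable.

*Keywords:* Durability; Interim efficiency; Renegotiation; Virtual utility; Belief elicitation

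**JEL Classification** C72 · D71 · D82

## 1 Introduction

This paper studies when a group of privately informed individuals keeps an existing decision rule. Partners may rewrite a cost-sharing agreement, and creditors may amend a debt contract, provided that everyone consents. Under complete information, the agreements that survive such opportunities are essentially the efficient ones. Under incomplete information, consent itself conveys information. Two questions arise. Which rules survive every proposal? When must these rules be efficient?

Holmström and Myerson (1983, henceforth HM) posed the problem and called the surviving rules *durable*. They proved that a rule is durable if it is interim incentive efficient and ex post (in their term, uniformly) incentive compatible, and that efficient durable rules exist. Their examples show that neither durability nor efficiency implies the other. Subsequent studies changed the solution concept or the voting procedure (Crawford, 1985; Cramton and Palfrey, 1995; Lagunoff, 1995; Serrano and Vohra, 2007). To our knowledge, no necessary and sufficient condition for durability has been available. The difficulty is that the definition ranges over all mechanisms, all beliefs following an unexpected approval, and all equilibria under these beliefs.

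Our first theorem gives the exact condition for the ex post incentive compatible rules that HM considered, assuming transferable utility and independent types. The rule need not be efficient under the prior. Instead, for each individual, it must be undominated once the belief about that individual alone is suitably changed. These beliefs may differ across individuals. An equivalent condition is the feasibility of one linear system per individual.

The necessity part holds for all rules and priors. Consequently, durability implies weak interim efficiency as soon as one participant has no private information. When everyone is privately informed, this conclusion fails even with money and private values. We exhibit a dominant-strategy public-good rule that is durable although a constant decision makes every type strictly better off.

Our second theorem covers every incentive compatible rule and every full-support prior, and it does not require transferable utility. It identifies durability with a topological property of a finite-dimensional set that is defined without reference to indirect mechanisms. As a result, an algorithm can determine whether a given rule is durable.

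Both theorems use mechanisms that learn the belief with which they are played. This idea appears in Maskin and Tirole (1990). Nishimura (2022, Lemma 5) elicits an off-path posterior in bilateral trade by combining a scoring rule with the small-probability tests of Abreu and Matsushima (1992), and lets the elicited posterior select the allocation. Pęski (2026, Theorem 0) virtually implements every continuous belief-dependent allocation when one agent is informed. In his mechanism, one party's report is scored, while the other's report is tied to it by a fine and selects the allocation. We use the same division of labor. What we add is a way to handle off-path beliefs about several individuals, to remove their untruthful equilibria, and to make the mechanism solve an auxiliary fixed-point problem. Pęski also studies acceptance games by topological methods, but he considers a principal's payoff guarantee against a single informed agent.

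Our results rely on freely disposable money and distinguishable types. Hence, they do not cover every economy that HM allow. Remark 2 shows that the first theorem fails without distinguishability.

Section 2 sets up the model. Section 3 treats ex post incentive compatible rules, and Section 4 gives an example. Section 5 treats general rules. Section 6 concludes. The main proofs are in Appendix A.

## 2 The model

**Environment.** There are $n\ge2$ individuals. Individual $i$ has a type in a finite set $T_i$. The prior $p$ has full support on $T\equiv\prod_iT_i$, and its marginals are $p_i$. Let $I$ be the disjoint union of the sets $T_i$.

An outcome $a=(x,y)\in A\equiv\Delta(D)\times Y$ consists of a lottery over a finite set $D$ of decisions and a vector of transfers. Payoffs are
$$u_i(a,t)\equiv\sum_d x(d)v_i(d,t)+y_i .$$
The set $Y\subseteq\mathbb R^n$ is a convex polyhedron that contains $0$ and allows free disposal: $Y-\mathbb R^n_+\subseteq Y$. Utility is *transferable* if $Y=\{y\mid\sum_iy_i\le0\}$. Another admissible case is $Y=-\mathbb R^n_+$, in which only fines are available. We identify $d\in D$ with the outcome that selects $d$ without transfers.

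A *rule* is a map $f:T\to A$. Throughout, we assume that types are *distinguishable*: there are a rule $e$ and a number $\eta>0$ such that
$$u_i(e(t_i,s_{-i}),t)\ge u_i(e(s),t)+\eta\quad\text{for all } i \text{ and all } s,t\in T\text{ with }s_i\ne t_i. \tag{1}$$
This holds under private values, provided that no two types of an individual have valuations differing by a constant. To see why, normalize each valuation vector $v_i(\cdot,t_i)$ to sum to zero. Pick $i$ at random, use the uniform lottery plus $c\,v_i(\cdot,s_i)$ for a small $c>0$, and fine $i$ by $c\|v_i(\cdot,s_i)\|^2/2$. Since (1) consists of finitely many inequalities, the assumption also holds for values close to private ones.

**Beliefs and gains.** A *posterior* is a profile $\pi\in\Pi\equiv\prod_i\Delta(T_i)$. Let $\omega(t)\equiv p(t)/\prod_ip_i(t_i)$. At $\pi$, type $t_i$ assigns to $t_{-i}$ a probability proportional to $\omega(t)\pi_{-i}(t_{-i})$, where $\pi_{-i}(t_{-i})\equiv\prod_{l\ne i}\pi_l(t_l)$. The posterior $(p_1,\dots,p_n)$ reproduces the prior. Under independence, this belief is simply $\pi_{-i}$.

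A rule is *$\pi$-IC* if truth-telling is optimal at $\pi$ for every type, including types of zero probability. It is *strictly $\pi$-IC* if truth-telling is uniquely optimal, and *IC* if it is $\pi$-IC at the prior. Mixing a $\pi$-IC rule with $e$ makes it strictly $\pi$-IC.

Fix an IC rule $\delta$, the status quo, and write
$$\hat u_i(a,t)\equiv u_i(a,t)-u_i(\delta(t),t).$$
The rule $\delta$ is *ex post IC* if $\hat u_i(\delta(s,t_{-i}),t)\le0$ for all $i$, $t$ and $s\in T_i$. The *gain vector* $G^\pi(f)\in\mathbb R^I$ of a rule $f$ has coordinates
$$G_i^\pi(f)(t_i)\equiv E^\pi[\hat u_i(f(t),t)\mid t_i].$$
A type *gains* if its coordinate is positive. The symbol $\gg$ denotes strict inequality in every coordinate.

**Mechanism and vote.** A *mechanism* $\gamma$ maps profiles of messages from finite sets into $A$. An *equilibrium at $\pi$* is a mixed strategy profile $\sigma$ in which every type responds optimally given $\pi$. It induces a $\pi$-IC rule. The gain vector of this rule is called the gain vector of $\sigma$.

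After learning their types, the individuals vote secretly between $\delta$ and $\gamma$. The mechanism $\gamma$ is adopted only if all vote for it. Let $r_i(t_i)$ be the probability that type $t_i$ does so, and let $r_{-i}(t_{-i})\equiv\prod_{l\ne i}r_l(t_l)$.

**Definition 1.** A *rejection* of $\gamma$ consists of $r\in[0,1]^I$, a posterior $\pi$, and an equilibrium of $\gamma$ at $\pi$ whose gain vector $g$ satisfies the following conditions.

- (R1) $r_j\equiv0$ for some $j$.
- (R2) $p_i(t_i)r_i(t_i)=\pi_i(t_i)\sum_{s}p_i(s)r_i(s)$ for all $i$ and $t_i$.
- (R3) If $g_i(t_i)>0$, then $r_i(t_i)=1$.
- (R4) For all $i$ and $t_i,s\in T_i$,
$$\sum_{t_{-i}}p(t)\Big[r_{-i}(t_{-i})g_i(t_i)+(1-r_{-i}(t_{-i}))\,\hat u_i(\delta(s,t_{-i}),t)\Big]\le0 .$$

The rule $\delta$ is *durable* if every mechanism has a rejection.

This is HM's concept, written in terms of gains. By (R1), the proposal always fails. Condition (R2) says that beliefs conditional on the others' approval are limits of Bayesian beliefs under strictly positive voting probabilities. It leaves $\pi_i$ free when $r_i\equiv0$. Condition (R3) prevents a type from opposing a proposal that it would prefer if it were pivotal. Finally, (R4) says that no type profits from supporting $\gamma$, even if it plans to misreport in $\delta$ should the vote fail.

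Let $\mathcal R$ be the set of pairs $(\pi,g)\in\Pi\times\mathbb R^I$ that satisfy (R1)–(R4) for some $r$. The next facts follow directly from these conditions and the compactness of $[0,1]^I$.

**Lemma 1.**

*(i) The set $\mathcal R$ is closed. If $(\pi,g)\in\mathcal R$ and $g'\le g$, then $(\pi,g')\in\mathcal R$.*

*(ii) If $(\pi,g)\in\mathcal R$, then some individual has no type that gains. Moreover, $\pi_i=p_i$ for every $i$ all of whose types gain.*

*(iii) If $\delta$ is ex post IC, then (R1) and (R3) imply (R4).*

**Remark 1.** Our results do not change if (R4) is omitted. Theorem 1 also holds if types with negative gains are required to vote against $\gamma$, because the rejections constructed in its proof have this property.

## 3 Ex post incentive compatible rules

In this section, utility is transferable.

### 3.1 Characterization

**Definition 2.** The rule $\delta$ is *undominated for $j$ at $\pi$* if no $\pi$-IC rule $f$ satisfies $G^\pi(f)\ge0$ with strict inequality for some type of $j$.

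Suppose that types are independent. Given numbers $\alpha_i(s,t_i)\ge0$ for $s,t_i\in T_i$, define the *virtual gain*
$$V_i^\alpha(a,t)\equiv\hat u_i(a,t)+\sum_{s\in T_i}\alpha_i(s,t_i)\big[\hat u_i(a,t)-\hat u_i(a,(s,t_{-i}))\big].$$
This is the virtual utility of Myerson (1984), applied to gains over the status quo. The number $\alpha_i(s,t_i)$ prices the temptation of type $s$ to imitate type $t_i$.

For a *contract* $c:T_{-j}\to A$ and a type $s\in T_j$, let
$$\Gamma(c,s)\equiv\sum_{t_{-j}}p_{-j}(t_{-j})\,\hat u_j(c(t_{-j}),(s,t_{-j})).$$
A type of $j$ is *exposed* if it is the unique maximizer of $\Gamma(c,\cdot)$ for some contract $c$. Let $T_j^*$ be the set of exposed types.

**Theorem 1.** *Suppose that utility is transferable, types are independent, and $\delta$ is ex post IC. Then the following statements are equivalent.*

*(i) The rule $\delta$ is durable.*

*(ii) For each $j$, there is $\mu_j\in\Delta(T_j)$ such that $\delta$ is undominated for $j$ at $(\mu_j,p_{-j})$.*

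*(iii) For each $j$, there is $\alpha\ge0$ such that*
$$\sum_iV_i^\alpha(d,t)\le0\quad\text{for all }d\in D\text{ and }t\in T_j^*\times T_{-j}, \tag{2}$$
$$p_i(s)\Big(1+\sum_{t_i}\alpha_i(t_i,s)\Big)-\sum_{t_i}p_i(t_i)\alpha_i(s,t_i)\ge0\quad\text{for all }i\ne j\text{ and }s\in T_i. \tag{3}$$

Whether a type is exposed is a linear programming question, and (2)–(3) are linear in $\alpha$. Thus, durability can be tested in time polynomial in the size of the data.

The intuition for necessity is as follows. Suppose that (ii) fails for $j$. The proposal first elicits the posterior. If the belief about anyone other than $j$ differs from the prior, it makes $j$ pay the others so much that all their types gain. These types then vote for it, which contradicts the belief. Otherwise, it selects a rule that gives every individual a reason to consent.

Sufficiency is a no-trade argument in the spirit of Milgrom and Stokey (1982), carried out in virtual terms. Condition (2) rules out a virtual surplus. Condition (3) ensures that the consenting types of any $i\ne j$ have nonnegative virtual gains on average. We do not know in advance who will veto a given proposal. However, the $n$ solutions in (iii) can be averaged, and a fixed point puts weight only on individuals who veto.

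### 3.2 Efficiency

The necessity part requires neither independence nor ex post incentive compatibility.

**Proposition 1.** *Suppose that utility is transferable. Every durable rule satisfies condition (ii) of Theorem 1.*

Call $\delta$ *weakly interim efficient* if no IC rule makes every type of every individual strictly better off.

**Corollary 1.** *Suppose that utility is transferable and some individual has only one type. Then every durable rule is weakly interim efficient. If, in addition, types are independent, then an ex post IC rule is durable if and only if it is weakly interim efficient.*

**Remark 2.** Distinguishability cannot be dropped. Consider the following example of HM, with money added. Two individuals each have two equally likely, independent types. One decision gives both of them 2. The other gives both 3 if their types match and 0 otherwise. Always choosing the first decision violates (ii), because one can choose the second when the reports match. Nevertheless, this rule is durable. At the prior, every mechanism has an equilibrium in which strategies do not depend on types. In that equilibrium, gains do not depend on types and have a nonpositive sum, so a rejection exists.

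## 4 Illustrative example

Two individuals choose a public good of size $q\in\{0,1,5\}$. The respective costs are $c(q)=0,3,24$. Individual $i$ has a private marginal value $t_i\in\{2,3\}$, and $v_i(q,t)=t_iq-c(q)/2$. Types are independent, and each is high with probability $\bar\rho\in(0,1)$. Table 1 shows the status quo. Each cell lists the size and the two total contributions to its cost.

| | $t_2=2$ | $t_2=3$ |
|---|---|---|
| $t_1=2$ | $0;\ 0,\ 0$ | $1;\ 0,\ 3$ |
| $t_1=3$ | $1;\ 3,\ 0$ | $5;\ 12,\ 12$ |

*Table 1: Status quo $\delta$*

The budget is balanced and truth-telling is dominant. The size is efficient except at $(2,2)$, where $q=1$ is better. If an individual believes that the other is high with probability $\rho$, the low and high types expect $2\rho$ and $3\rho$, respectively. Building $q=1$ and splitting the cost equally gives them $1/2$ and $3/2$. Hence, this constant rule strictly dominates $\delta$ when $\bar\rho<1/4$.

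Nevertheless, $\delta$ is durable for every $\bar\rho$. Fix $j$, set $\alpha_j(3,2)=1$, and set all other entries of $\alpha$ to zero. Then (3) holds trivially. Condition (2) requires that the size in Table 1 maximize $(t_1+t_2)q-c(q)$ after $j$'s low value is replaced by 1. The possible sums of values are $3,4,5,6$. The corresponding objectives at $q=0,1,5$ are
$$(0,0,-9),\qquad(0,1,-4),\qquad(0,2,1),\qquad(0,3,6).$$
Thus, (2) holds.

The constant proposal, for instance, is rejected because each individual expects an unexpected approval to come from a high type. Theorem 1 shows that no more elaborate proposal succeeds. Now add a third participant who has no private information and no stake in the good. By Corollary 1, $\delta$ is no longer durable when $\bar\rho<1/4$, although there is one more veto to overcome.

Next, we show that (ii) is not sufficient without ex post incentive compatibility. Let $\bar\rho=0.35$. Setting $\alpha_i(3,2)=1/2$ for both individuals satisfies (2) at every $t$, and it makes the left side of (3) positive for both. Let $\lambda\gg0$ be the vector of these left sides. Taking expectations in (2) gives $\lambda\cdot G(f)\le0$ at the prior for every IC rule $f$. Hence, $\delta$ is undominated for both individuals at the prior.

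Construct $\delta'$ by making individual 2 pay individual 1 an additional $500(t_1-2.35)(t_2-2.35)$. This bet has mean zero given any own report. Therefore, $\delta'$ is IC, has the same interim payoffs as $\delta$, and satisfies (ii).

Now put the constant rule to a vote against $\delta'$. Averaging an individual's two gains with the prior weights eliminates the bet and yields $0.85-2.35\rho$. This is positive if $\rho\le0.36$. If $\rho>0.36$, one of the individual's types gains more than $1.75$ from canceling the bet and loses at most $1.5$ otherwise. Each individual thus has a type that gains at every posterior. By Lemma 1(ii), $\delta'$ is not durable.

## 5 General decision rules

We return to an arbitrary transfer set $Y$, prior $p$, and IC rule $\delta$. The example shows that durability then depends on more than interim payoffs at the prior.

### 5.1 Implementation

The next result says that a proposal may be designed as if the posterior were observable. The proposal may also depend on a variable determined by a fixed-point equation.

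**Proposition 2.** *Let $Z$ be a nonempty compact convex subset of a Euclidean space, and let $\chi:\Pi\times Z\to Z$ be continuous. Let $f:\Pi\times Z\to A^T$ be Lipschitz, with $f(\pi,z)$ being $\pi$-IC for all $(\pi,z)$. For each $\varepsilon>0$, there is a mechanism with the following property. For every $\pi$ and every equilibrium at $\pi$, there is $z\in Z$ such that $\|\chi(\pi,z)-z\|\le\varepsilon$ and each coordinate of the equilibrium gain vector is within $\varepsilon$ of that of $G^\pi(f(\pi,z))$.*

Each individual reports a type twice. The first report is used in $e$ with a small probability, which makes it truthful. Scoring rules then reveal the posterior and the probability that second reports are false. The second reports are used in a mixture of $f(\pi,z)$ and $e$. The weight on $e$ increases with the elicited probability of lying, fast enough that lying is never optimal.

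### 5.2 Characterization

Call a vector of claims $w\in\mathbb R^I$ *blocked at $\pi$* if some $\pi$-IC rule $f$ satisfies $G^\pi(f)\gg w$. Let $\mathcal U$ be the set of pairs $(\pi,w)$ such that $w$ is not blocked at $\pi$. A blocking rule can be made strictly $\pi$-IC, and it then blocks at all nearby pairs. Hence, $\mathcal U$ is closed. Define
$$\mathcal C\equiv\mathcal R\cap\mathcal U .$$
This set consists of the claims that are too low to win the vote but too high to be improved upon.

Let $\mathbf 1\in\mathbb R^I$ be the vector of ones, and let $P$ be the orthogonal projection of $\mathbb R^I$ onto $H\equiv\mathbf 1^\perp$. The vector $Pw$ records how the claims are distributed across types and ignores their common level. For $c=(\pi,w)$, we write $Pc\equiv Pw$.

**Definition 3.** The projection $P$ is *stably essential on $\mathcal C$* if the following holds for every nonempty compact convex set $Z$ in a Euclidean space. Every bounded continuous map $(\psi,\chi):\mathcal C\times Z\to H\times Z$ has a point $(c,z)$ with $\psi(c,z)=Pc$ and $\chi(c,z)=z$.

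Constant maps show that $\mathcal C$ must contain claims with every distribution. The definition further requires this coverage to survive continuous perturbations, including those involving auxiliary variables. Conditions of this kind are used in the theory of equilibrium refinements (Mertens, 1989; Govindan and Wilson, 2008).

**Theorem 2.** *An IC rule $\delta$ is durable if and only if $P$ is stably essential on $\mathcal C$.*

To see the content of the theorem, suppose that information is complete. Then $\mathcal R$ consists of the vectors with a nonpositive coordinate. If $\delta$ is weakly efficient, $\mathcal C$ contains the boundary of the positive orthant, which $P$ maps homeomorphically onto $H$. Brouwer's theorem then gives the required point. Otherwise, $P$ misses the origin. Thus, the condition reduces to weak Pareto efficiency. With private information, the claims needed to cover $H$ may be supported by different posteriors, and the condition specifies how they must fit together.

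### 5.3 Decidability

Searching over mechanisms can establish that a rule is not durable, but it cannot establish that a rule is durable. Theorem 2 removes this asymmetry.

**Corollary 2.** *There is an algorithm that, given an economy as in Section 2 and an IC rule $\delta$, all with rational data, decides whether $\delta$ is durable.*

We make no claim about the running time of this algorithm.

## 6 Concluding remarks

We have characterized durability in economies with money and distinguishable types. For ex post IC rules with transferable utility and independent types, the criterion is a collection of efficiency tests, one for each individual. Durability can therefore protect a dominated rule even when mechanisms are able to eliminate all unwanted continuation equilibria. One uninformed participant is enough to remove this protection.

Two questions remain. The first is whether a comparable characterization exists when fines are unavailable. The second concerns existence. HM's existence theorem is for finitely many decisions, and we do not know whether every economy with unbounded transfers has a durable rule.

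## A Appendix

We begin with Proposition 2, on which both necessity arguments depend. Norms are Euclidean, and $\mathbf e_s$ is the unit vector at $s$.

**Proof of Proposition 2.** Let $B$ bound $|u_i|$ on the outcomes used by $f$ and $e$, and let $\kappa\equiv\max\omega/\min\omega$. Choose $\varepsilon_1\in(0,1)$ with $(4B+\eta)\varepsilon_1<\varepsilon/2$. Let $\Xi\equiv\Pi\times Z\times[0,n]$. For $\xi=(\pi,z,\ell)\in\Xi$, define
$$F(\xi)\equiv(1-\phi(\ell))f(\pi,z)+\phi(\ell)e,\qquad \phi(\ell)\equiv\min\{1,\ \varepsilon_1+4B\kappa\ell/\eta\}.$$
Let $L>0$ be a common Lipschitz constant of the functions $\xi\mapsto u_i(F(\xi)(s),t)$. Choose $h>0$ such that $22Lh<\varepsilon_1\eta$, $37Lh<\varepsilon/2$, and $\chi$ varies by at most $\varepsilon$ over distances of at most $11h$. Fix finite $h$-nets of $\Xi$ and of $\Delta(T_2)\times[0,1]$.

*Messages.* Each individual $i$ sends two reports $t_i',t_i''\in T_i$. Individual 1 also sends $\xi_1=(\pi^1,z^1,\ell^1)$ from the first net and $b=(b',b'')$ from the second. Individual 2 also sends $\xi_2$ from the first net.

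*Outcome.* The outcome is $\varepsilon_1e(t')+(1-\varepsilon_1)F(\xi_1)(t'')$, reduced by two fines. Individual 1 pays
$$2L\|\xi_1-\xi_2\|+\frac{\varepsilon_2}{\omega(t')}\big\|b-(\mathbf e_{t_2'},\mathbb I\{t_2''\ne t_2'\})\big\|^2 .$$
Individual 2 pays $\varepsilon_2\|\xi_2-\hat\xi\|^2/\omega(t')$, where the target $\hat\xi=(\hat\pi,\hat z,\hat\ell)\in\Xi$ is given by
$$\hat\pi_i\equiv\mathbf e_{t_i'}\ \ (i\ne2),\qquad\hat\pi_2\equiv b',\qquad\hat z\equiv\chi(\pi^1,z^1),\qquad\hat\ell\equiv b''+\sum_{i\ne2}\mathbb I\{t_i''\ne t_i'\}.$$
Choose $\varepsilon_2>0$ so that neither quadratic fine ever exceeds $\varepsilon_1\eta/2$. The outcome is feasible by convexity and free disposal. Neither individual can affect the target of their own quadratic fine.

Fix $\pi$ and an equilibrium at $\pi$. The following statements concern every message used by any type. Let $\mathbb E$ denote expectation when types are drawn from the product measure $\prod_i\pi_i$ and follow this equilibrium.

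**Step 1.** We have $t_i'=t_i$. By (1), correcting a false first report yields at least $\varepsilon_1\eta$. Its only other effect on $i$ is through $i$'s quadratic fine, which is smaller.

**Step 2.** Let $\ell_i\equiv\mathbb E[\mathbb I\{t_i''\ne t_i\}]$ and $\ell\equiv\sum_i\ell_i$. By Step 1, the weight $1/\omega(t')$ cancels the factor $\omega(t)$ in each type's belief. The report $b$ affects individual 1 only through the quadratic fine. It therefore minimizes the $\mathbb E$-mean squared distance to its target, and it is within $h$ of $(\pi_2,\ell_2)$. In the same way, $\xi_2$ is within $h$ of $\mathbb E[\hat\xi]$. Define
$$z\equiv\mathbb E[\chi(\pi^1,z^1)],\qquad\xi^*\equiv(\pi,z,\ell).$$
Then $\|\mathbb E[\hat\xi]-\xi^*\|\le h$, and hence $\|\xi_2-\xi^*\|\le2h$.

**Step 3.** We claim that $\|\xi_1-\xi^*\|\le11h$. Denote this distance by $\Delta$, and replace $\xi_1$ by a point of the net within $h$ of $\xi^*$. Individual 1's first fine falls by at least $2L(\Delta-5h)$. The payoff from $F$ falls by at most $L(\Delta+h)$. Optimality requires $2(\Delta-5h)\le\Delta+h$, which proves the claim. It follows that the first fine is at most $26Lh$ and that $\|\chi(\pi,z)-z\|\le\varepsilon$.

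**Step 4.** We claim that $t_i''=t_i$. This report affects $i$ only through $F$. Any type of $i$ assigns probability at most $\kappa\ell$ to the event that another individual's second report is false. Since $f(\pi,z)$ is $\pi$-IC, the expected advantage of truth over any lie in $f(\pi,z)$ is at least $-4B\kappa\ell$. In $e$, it is at least $\eta$. The advantage in $F(\xi^*)$ is therefore at least
$$\phi(\ell)\eta-(1-\phi(\ell))4B\kappa\ell\ \ge\ \varepsilon_1\eta .$$
Replacing $\xi^*$ by $\xi_1$ changes it by at most $22Lh<\varepsilon_1\eta$. This proves the claim, so $\ell=0$.

**Step 5.** All type reports are truthful and $\phi(\ell)=\varepsilon_1$. Compared with $f(\pi,z)$, the use of $e$ changes payoffs by at most $4B\varepsilon_1$. The use of $\xi_1$ instead of $\xi^*$ changes them by at most $11Lh$. The fines change them by at most $26Lh+\varepsilon_1\eta$. The total is less than $\varepsilon$. ∎

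The next lemma is the form in which we apply Proposition 2.

**Lemma 2.** *Let $Z$ and $\chi$ be as in Proposition 2. For each $(\pi,z)$, let $\Phi(\pi,z)$ be a nonempty convex set of $\pi$-IC rules. Suppose that:*

*(a) for each rule $f$, the set $\{(\pi,z)\mid f\in\Phi(\pi,z)\}$ is open in $\Pi\times Z$;*

*(b) if $\chi(\pi,z)=z$ and $f\in\Phi(\pi,z)$, then $(\pi,G^\pi(f))\notin\mathcal R$.*

*Then $\delta$ is not durable.*

**Proof.** Finitely many of the sets in (a) cover $\Pi\times Z$. Averaging the corresponding rules with a subordinate Lipschitz partition of unity gives a Lipschitz selection $f(\pi,z)\in\Phi(\pi,z)$. Apply Proposition 2 with $\varepsilon=1/k$. If each of the resulting mechanisms had a rejection, we would obtain $(\pi^k,g^k)\in\mathcal R$ and associated points $z^k$. Along a subsequence, $(\pi^k,z^k)$ converges to some $(\pi,z)$ with $\chi(\pi,z)=z$, and $g^k$ converges to $G^\pi(f(\pi,z))$. Since $\mathcal R$ is closed, this contradicts (b). ∎

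**Proof of Proposition 1.** Suppose that (ii) fails for $j$. Take $Z$ to be a point. Let $\Phi(\pi)$ be the set of strictly $\pi$-IC rules $f$ with two properties:

- $G_i^\pi(f)\gg0$ for every $i\ne j$;
- $\sum_{t_j}G_j^\pi(f)(t_j)>0$ if $\pi_i=p_i$ for all $i\ne j$.

These sets are convex and satisfy (a).

Let $e^j$ be $e$ combined with constant payments from $j$ to the others, so large that all their types gain at every posterior. If $\pi_i\ne p_i$ for some $i\ne j$, then $e^j\in\Phi(\pi)$. Otherwise, the failure of (ii) gives a $\pi$-IC rule $f$ with $G^\pi(f)\ge0$ and a positive sum of gains for $j$. Mixing $f$ with a small positive weight on $e^j$ yields an element of $\Phi(\pi)$.

In the first case, all types of some $i$ with $\pi_i\ne p_i$ gain from every rule in $\Phi(\pi)$. In the second, every individual has a type that gains. Lemma 1(ii) therefore gives (b), and Lemma 2 shows that $\delta$ is not durable. ∎

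**Lemma 3.** *Under the hypotheses of Theorem 1, let $f$ be $\pi$-IC and let $g=G^\pi(f)$. For each $j$, the maximum of $g_j$ is attained at an exposed type.*

**Proof.** The functions $\Gamma(\cdot,s)$ are affine on the convex set of contracts. They are pairwise distinct because, by (1), types $s$ and $s'$ rank $e(s,\cdot)$ and $e(s',\cdot)$ oppositely. Contracts with a unique maximizing type are therefore dense. By continuity, every contract has an exposed maximizing type.

Let $t_j$ maximize $g_j$, and choose $\epsilon>0$ with $\epsilon\pi_{-j}\le p_{-j}$. Let $c(t_{-j})$ put weight $\epsilon\pi_{-j}(t_{-j})/p_{-j}(t_{-j})$ on $f(t_j,t_{-j})$ and the remaining weight on $\delta(t_j,t_{-j})$. Then $\Gamma(c,t_j)=\epsilon g_j(t_j)$. Since $f$ is $\pi$-IC and $\delta$ is ex post IC, $\Gamma(c,s)\le\epsilon g_j(s)$ for every $s$. An exposed maximizer $s$ of $\Gamma(c,\cdot)$ thus satisfies $g_j(s)\ge g_j(t_j)$. ∎

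**Proof of Theorem 1.** Proposition 1 shows that (i) implies (ii). Steps 1 and 2 show that (ii) implies (iii). Steps 3–5 show that (iii) implies (i).

**Step 1.** Suppose that $\delta$ is undominated for $j$ at $\mu\equiv(\mu_j,p_{-j})$. We claim that $\mu_j(t_j)>0$ for every $t_j\in T_j^*$.

Suppose instead that an exposed type $t_j$ has probability zero. Take a contract that exposes it. By adding a constant transfer between $j$ and another individual, we obtain a contract $c$ with $\Gamma(c,t_j)>0>\Gamma(c,s)$ for all $s\ne t_j$. Use $c$ when $j$ reports $t_j$, and use $\delta$ otherwise. This rule is $\mu$-IC, since the other individuals regard the change as a null event. It gives $t_j$ a positive gain and every other type a zero gain, a contradiction.

**Step 2.** The linear program of maximizing $\sum_{t_j}G_j^\mu(f)(t_j)$ over $\mu$-IC rules with $G^\mu(f)\ge0$ has value zero. Write $G_i(t_i\mid s)$ for the gain of type $s$ from reporting $t_i$ in $f$ at $\mu$. By duality, there are $\lambda\ge0$ with $\lambda_j\gg0$ and $\beta\ge0$ such that every rule $f$ satisfies
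$$\sum_i\Big[\sum_s\lambda_i(s)G_i(s\mid s)+\sum_{s,t_i}\beta_i(s,t_i)\big(G_i(s\mid s)-G_i(t_i\mid s)\big)\Big]\le0 .$$
Define $k_i(t_i)\equiv\lambda_i(t_i)+\sum_s\beta_i(t_i,s)-\sum_s\beta_i(s,t_i)$. The left side equals $\sum_tW(f(t),t)$, where
$$W(a,t)\equiv\sum_i\mu_{-i}(t_{-i})\Big[k_i(t_i)\hat u_i(a,t)+\sum_s\beta_i(s,t_i)\big(\hat u_i(a,t)-\hat u_i(a,(s,t_{-i}))\big)\Big].$$

Ex post incentive compatibility gives $W(\delta(t),t)\ge0$ for every $t$. By changing $\delta$ at a single profile, we obtain $W(a,t)\le0$ for all $a$ and $t$.

Balanced transfers are unrestricted, so their coefficients in $W$ must agree:
$$\mu_{-i}(t_{-i})k_i(t_i)=\mu_{-l}(t_{-l})k_l(t_l)\quad\text{for all }i\ne l\text{ and all }t.$$
Summing over $t_{-i}$ gives $k_i(t_i)=\mu_i(t_i)\sum_s\lambda_l(s)$. Summing again shows that $\sum_s\lambda_i(s)$ is the same for all $i$. This common sum is positive, and we normalize it to one. Then $k_i=\mu_i$.

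Set $\alpha_i(s,t_i)\equiv\beta_i(s,t_i)/\mu_i(t_i)$ when $\mu_i(t_i)>0$, and set it to zero otherwise. On the support of $\mu$, we have $W(a,t)=\prod_l\mu_l(t_l)\sum_iV_i^\alpha(a,t)$. Together with Step 1, this proves (2). For $i\ne j$, the left side of (3) equals $\lambda_i(s)\ge0$.

**Step 3.** Now suppose that $\alpha^j$ satisfies (2) and (3) for each $j$. For $g\in\mathbb R^I$, define
$$\tilde g_i^\alpha(t_i)\equiv g_i(t_i)+\sum_s\alpha_i(s,t_i)\big(g_i(t_i)-g_i(s)\big),\qquad\bar g_i\equiv\max_{t_i}g_i(t_i).$$
We record three facts.

First, if $g$ is the gain vector of a $\pi$-IC rule $f$ and $\pi_j$ is supported on $T_j^*$, then
$$\sum_i\pi_i\cdot\tilde g_i^{\alpha^j}\le0 . \tag{4}$$
Indeed, (2) extends to all outcomes, because transfers contribute $\sum_iy_i\le0$ to the sum of virtual gains. Take its expectation at the outcomes $f(t)$, and use the fact that type $s$ gains at most $g_i(s)$ by reporting $t_i$.

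Second, if $\nu_i\in\Delta(T_i)$ is supported on maximizers of $g_i$, then every $\alpha\ge0$ satisfies
$$\nu_i\cdot\tilde g_i^\alpha\ge\bar g_i . \tag{5}$$

Third, suppose that $\alpha_i$ satisfies (3), with left side $\lambda_i(s)$. Suppose also that $r_i\in[0,1]^{T_i}$ equals one where $g_i>0$ and zero where $g_i<0$. Writing $g_i^+\equiv\max\{g_i,0\}$, we have $r_i(t_i)g_i(t_i)=g_i^+(t_i)$ and $r_i(t_i)g_i(s)\le g_i^+(s)$. Hence,
$$\sum_{t_i}p_i(t_i)r_i(t_i)\tilde g_i^\alpha(t_i)\ \ge\ \sum_s\lambda_i(s)g_i^+(s)\ \ge\ 0 . \tag{6}$$

**Step 4.** Fix a mechanism $\gamma$. For any posterior $\pi$ and strategy profile $\sigma$, let $g$ be the resulting gain vector. It is continuous in $(\pi,\sigma)$. For $r_i\ne0$, let $\pi_i^r$ be the distribution proportional to $p_ir_i$. For each integer $k\ge2$, Kakutani's theorem gives $(\pi,\sigma,\theta,r,\nu)$ such that:

- $\sigma$ is an equilibrium of $\gamma$ at $\pi$;
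- $\theta\in\Delta(\{1,\dots,n\})$ minimizes $\sum_i\theta_i\bar g_i$;
- $r_i\in[1/k,1]^{T_i}$ maximizes $r_i\cdot g_i$;
- $\nu_i\in\Delta(T_i^*)$ maximizes $\nu_i\cdot g_i$;
- $\pi_i=(1-\varphi_i)\pi_i^r+\varphi_i\nu_i$, where $\varphi_i\equiv\min\{1,k\theta_i\}$.

Take a subsequence along which all these variables converge, and use the same symbols for the limits. Then $\sigma$ is an equilibrium at $\pi$. By Lemma 3, $\nu_i$ is supported on maximizers of $g_i$. The vector $r_i$ equals one where $g_i>0$ and zero where $g_i<0$. Furthermore:

- (a) if $\bar g_i>0$, then $r_i\ne0$ and $\pi_i=(1-\varphi_i)\pi_i^r+\varphi_i\nu_i$;
- (b) if $\theta_i>0$, then $\pi_i=\nu_i$;
- (c) if $\bar g_i>\min_l\bar g_l$, then $\varphi_i=0$.

The last property holds because $\theta_i$ is then zero from some point of the sequence onward.

**Step 5.** We claim that $\min_l\bar g_l\le0$. Suppose not, and let $\alpha\equiv\sum_j\theta_j\alpha^j$. By (b), inequality (4) holds for each $j$ with $\theta_j>0$. Averaging gives
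$$\sum_i\pi_i\cdot\tilde g_i^\alpha\le0 .$$
If $\theta_i>0$, the $i$th term is positive by (b) and (5). If $\theta_i=0$, then $\alpha_i$ is an average of vectors $\alpha_i^j$ with $j\ne i$, so it satisfies (3). The $i$th term is then nonnegative by (a), (5) and (6). Since some $\theta_i$ is positive, we have a contradiction.

By the claim, (a) and (c), every $i$ with $\bar g_i>0$ has $\pi_i=\pi_i^r$. Keep $r_i$ for these individuals, and replace it by zero for all others. Then (R1)–(R3) hold, and (R4) follows from Lemma 1(iii). Thus, $\gamma$ has a rejection. ∎

**Proof of Corollary 1.** Apply Proposition 1 to the individual $j$ with one type. The posterior $(\mu_j,p_{-j})$ must be the prior, which proves the first statement.

Conversely, suppose that types are independent and that $\delta$ is ex post IC and weakly interim efficient. The program of maximizing the smallest coordinate of the gain vector over IC rules has value zero. Its multipliers satisfy the first inequality in Step 2 of the preceding proof, with $\mu$ equal to the prior and $\lambda\ne0$. The remainder of that step gives (2) for all $t$ and (3) for all $i$. Hence, $\delta$ is durable by Theorem 1. ∎

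**Proof of Theorem 2.**

**Step 1.** Suppose that $P$ is stably essential on $\mathcal C$, and fix a mechanism $\gamma$. Let $Z$ be its set of mixed strategy profiles, and let $g(\pi,\sigma)$ be the gain vector generated by $\sigma$ at $\pi$. For $c=(\pi,w)$, set $\psi(c,\sigma)\equiv Pg(\pi,\sigma)$. Let $\chi(c,\sigma)$ be the point of $Z$ nearest to the sum of $\sigma$ and the vector of interim payoffs from pure messages against $\sigma$ at $\pi$. Both maps are bounded and continuous. Moreover, $\chi(c,\sigma)=\sigma$ if and only if $\sigma$ is an equilibrium at $\pi$.

Definition 3 gives $(\pi,w)\in\mathcal C$ and an equilibrium $\sigma$ at $\pi$ with $g(\pi,\sigma)=w+s\mathbf 1$ for some $s\in\mathbb R$. Since $w$ is not blocked, $s\le0$. By Lemma 1(i), $(\pi,g(\pi,\sigma))\in\mathcal R$. Thus, $\gamma$ has a rejection.

**Step 2.** Conversely, suppose that Definition 3 fails for some $Z$ and $(\psi,\chi)$. Let $B_\tau\subseteq H$ be a closed ball of radius $\tau$, centered at zero, that contains the range of $\psi$. By Tietze's theorem, extend $(\psi,\chi)$ to a continuous map from $\Pi\times\mathbb R^I\times Z$ to $B_\tau\times Z$.

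Choose $S>0$ so large that $o+S\mathbf 1\gg0$ and $o-S\mathbf 1\ll G^\pi(e)$ for all $o\in B_\tau$ and $\pi\in\Pi$. Let $Z'\equiv B_\tau\times[-S,S]\times Z$. For $\zeta=(o,s,z)\in Z'$, write $w\equiv o+s\mathbf 1$. Let $d_{\mathcal R}$ and $d_{\mathcal U}$ be the distances from $(\pi,w)$ to $\mathcal R$ and $\mathcal U$, truncated at one. The distance to an empty set is taken to be one. Define
$$\chi'(\pi,\zeta)\equiv\Big(\psi(\pi,w,z),\ \max\{-S,\min\{S,\,s+d_{\mathcal U}-d_{\mathcal R}\}\},\ \chi(\pi,w,z)\Big).$$

We claim that both distances are positive whenever $\chi'(\pi,\zeta)=\zeta$. If $s=S$, then $d_{\mathcal U}\ge d_{\mathcal R}$, and $d_{\mathcal R}>0$ by Lemma 1(ii). If $s=-S$, then $d_{\mathcal R}\ge d_{\mathcal U}$, and $d_{\mathcal U}>0$ because $e$ blocks $w$. Otherwise, the distances are equal. If both were zero, we would have $(\pi,w)\in\mathcal C$, $Pw=o=\psi(\pi,w,z)$ and $z=\chi(\pi,w,z)$. This is excluded by the choice of $(\psi,\chi)$.

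**Step 3.** Let $\Phi(\pi,\zeta)$ be the set of strictly $\pi$-IC rules $f$ that satisfy $G^\pi(f)\gg w$ if $\chi'(\pi,\zeta)=\zeta$. These sets are convex and satisfy hypothesis (a) of Lemma 2. They are nonempty because, by Step 2, $w$ is blocked at every fixed point. At a fixed point we also have $(\pi,w)\notin\mathcal R$, so Lemma 1(i) gives hypothesis (b). Hence, $\delta$ is not durable. ∎

The last proof uses three sets of known results.

- **(T1)** First-order statements over the reals with algebraic coefficients are decidable, and quantifiers can be eliminated effectively. Compact semialgebraic pairs can be triangulated. A continuous semialgebraic function is semialgebraically trivial over all sufficiently large values (Hardt's theorem). The triangulations and trivializations can be taken to be defined over the real algebraic numbers. See Basu, Pollack and Roy (2006).
- **(T2)** Let $(K,K_0)$ be a finite simplicial pair with $\dim K\le2m-2$ and $m\ge2$. A map $K_0\to S^m$ extends to $K$ if and only if the induced map $K/K_0\to S^{m+1}$ is null-homotopic. In this range, suspending the latter map does not affect whether it is null-homotopic. These are the exactness of the cohomotopy sequence and the Freudenthal theorem. See Spanier (1949).
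- **(T3)** In the same range, it is decidable whether a simplicial map $K_0\to S^m$ extends continuously to $K$ (Čadek et al., 2014).

Franek and Krčál (2015) use a similar reduction to sphere-valued maps for systems of equations.

**Proof of Corollary 2.**

**Step 1.** By (T1), $\mathcal C$ is semialgebraic and a description of it can be computed. We may assume that it is nonempty, since otherwise $\delta$ is not durable. Let
$$\mathcal C_\tau\equiv\{c\in\mathcal C\mid\|Pc\|\le\tau\},\qquad\partial_\tau\equiv\{c\in\mathcal C\mid\|Pc\|=\tau\}.$$
The set $\mathcal C_\tau$ is compact, because the common level of the claims is bounded above by Lemma 1(ii) and below by blocking with $e$.

Let $E(\tau,k)$ be the statement that every continuous map from $K\equiv\mathcal C_\tau\times[-1,1]^k$ to $B_\tau\times[-1,1]^k$ agrees somewhere with $P\times\mathrm{id}$. Every set $Z$ in Definition 3 is homeomorphic to a cube. By Tietze's theorem, stable essentiality is therefore equivalent to $E(\tau,k)$ for all $\tau$ and $k$. Moreover, $E(\tau,k)$ implies the same statement for smaller parameters.

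**Step 2.** The boundary of $B_\tau\times[-1,1]^k$ is a sphere $S^m$ with $m=\dim H+k-1$. Let $K_0$ be its preimage under $P\times\mathrm{id}$. The statement $E(\tau,k)$ fails if and only if the restriction of $P\times\mathrm{id}$ to $K_0$ extends to a map $K\to S^m$. Indeed, given a map that never agrees with $P\times\mathrm{id}$, follow the ray from its value through the value of $P\times\mathrm{id}$ to the boundary. This gives an extension. Conversely, the negative of an extension never agrees with $P\times\mathrm{id}$.

Let $k\ge k_0\equiv\dim\mathcal C+4$. Then (T2) applies. Thus, $E(\tau,k)$ holds if and only if the $k$-fold suspension of $\mathcal C_\tau/\partial_\tau\to B_\tau/\partial B_\tau$ is not null-homotopic, and this condition does not depend on $k\ge k_0$.

Choose $\tau_0>0$ such that $c\mapsto\|Pc\|$ is trivial over $[\tau_0,\infty)$. For $\tau\ge\tau_0$, the collapse $\mathcal C_\tau/\partial_\tau\to\mathcal C_{\tau_0}/\partial_{\tau_0}$ removes a collar and is a homotopy equivalence. It commutes with the corresponding collapse of the balls. Hence, the condition does not depend on $\tau\ge\tau_0$ either. Stable essentiality is therefore equivalent to $E(\tau_0,k_0)$.

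**Step 3.** We need a number $\tau_0$ with its trivialization, triangulations of $(K,K_0)$ and $S^m$, and a simplicial approximation of the map on $K_0$. By (T1), these objects exist with algebraic coefficients, and each candidate can be verified. They can thus be found by exhaustive search. Then (T3) decides $E(\tau_0,k_0)$, and Theorem 2 completes the proof. ∎
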